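\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\Lt}{\mathrm{Lt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}~}
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{RECOVERING A MODEL OF ARITHMETIC\\ FROM ITS LATTICE OF SUBMODELS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lt(M)$ be the lattice of elementary submodels of a model $M$ of $\PA$ (Peano Arithmetic). Kossak and Schmerl showed that a countable arithmetically saturated model is determined by this lattice together with its complete theory, and it has been open whether recursive saturation suffices. We prove that every isomorphism between the lattices of two recursively saturated models of $\PA$ is induced by a unique isomorphism of the models. Nothing is assumed about their cardinalities or their theories. We also prove that, for such models, the first order theory of the semilattice of finitely generated elementary submodels determines the theory of the model.
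\end{abstract}

\section{Introduction}

Our starting point is a theorem of Kossak and Schmerl \cite[Theorem 5.1]{KS95} on the information carried by the lattice $\Lt(M)$ of elementary submodels of a model $M$ of $\PA$.

\head{1.1.~Theorem.}(Kossak--Schmerl) \textit{If $M$ and $N$ are countable arithmetically saturated models of $\PA$ and $\Lt(M)\cong\Lt(N)$, then $M$ and $N$ have the same standard system. Hence, if also $M\equiv N$, then $M\cong N$.}\medskip

Whether this extends to recursively saturated models is recorded as an open question in the survey of Abdul-Quader and Kossak \cite[Theorem 24 and the discussion following it]{AK}. The proof of Theorem 1.1 codes each $X\subseteq\omega$ by a distributive lattice. Schmerl \cite[Lemma 3.1]{Sch13} showed that this lattice is the lattice of an elementary submodel of a recursively saturated $M$ exactly when $X$ is recursive in the \textit{jump} of a member of the standard system of $M$. So that method loses a jump, and it does not supply the theory of $M$. We answer the question, and also remove the hypotheses of countability and elementary equivalence.

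\head{1.2.~Theorem.}\textit{Let $M$ and $N$ be recursively saturated models of $\PA$. For every lattice isomorphism $\Phi:\Lt(M)\rightarrow\Lt(N)$ there is a unique isomorphism $h:M\rightarrow N$ such that $\Phi(K)=h(K)$ for all $K\in\Lt(M)$. \textbf{Thus $\Lt(M)\cong\Lt(N)$ iff $M\cong N$.}}\medskip

To recover the theory alone, first order information is enough. Let $\Lt_0(M)$ be the join-semilattice of finitely generated members of $\Lt(M)$.

\head{1.3.~Theorem.}\textit{If $M$ and $N$ are recursively saturated models of $\PA$ and $\Lt_0(M)\equiv\Lt_0(N)$, then $M\equiv N$.}\medskip

The guiding idea comes from Visser's theorem \cite{Vi} that bi-interpretable extensions of $\PA$ in the language of arithmetic coincide, in the model-theoretic form given by Enayat \cite[2.2--2.4]{En}. There, two models that interpret each other are compared by a map preserving zero and successor, and induction prevents the map from stopping at a proper cut. A lattice isomorphism comes with no interpretation. We will show that it nevertheless yields such a map, along which the coded finite sets of each model can be read in the other. This is enough for the induction argument.

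The rest of this section fixes notation and states two classical results.

\head{1.4.~Definitions.}Let $M\models\PA$. We identify models with their universes. For background see \cite{KS06}.\medskip

\noindent\textbf{(a)} A set is \textit{$M$-finite} if it is bounded and parametrically definable in $M$. Such a set is identified with its binary code, so it is also an \textit{element} of $M$. Its size $|X|$, and the \textit{positions} $0,1,\ldots$ of its members in increasing order, are computed in $M$. Tuples are coded by $\langle\,\cdot\,\rangle$.\medskip

\noindent\textbf{(b)} $[a]$ is the Skolem closure of $a$, and $[a,b,\ldots]:=[\langle a,b,\ldots\rangle]$. For an $M$-finite set $X$, the notation $[X]$ always means the closure of the \textit{code} of $X$. The models $[a]$ are exactly the compact elements of $\Lt(M)$. Meets in $\Lt(M)$ are intersections, directed joins are unions, and $[a]\vee[b]=[a,b]$.\medskip

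\noindent\textbf{(c)} $M(a):=\{x:x\leq y\text{ for some }y\in[a]\}$. This is an elementary initial segment of $M$, so it contains the code of each of its $M$-finite subsets. If $M$ is recursively saturated, then $M(a)\neq M$. We write $x>M(a)$ for $x\notin M(a)$.\medskip

\noindent\textbf{(d)} An element $c$ is \textit{remote} over $M(a)$ if
\[
[z,c]\cap M(a)=[z]\quad\text{for every }z\in M(a).
\]

\noindent\textbf{(e)} Write $x\preceq y$ for $x\in[y]$. A formula of the language of $(M,\preceq)$ is \textit{positive} if it is built from arithmetical formulae and formulae $x\preceq y$ using $\wedge,\vee,\exists,\forall$. A relation is \textit{$c$-open} if it has a positive definition with parameters in $[c]$, and \textit{$c$-closed} if its complement is $c$-open. It is \textit{open} if it is $c$-open for some $c$. Both the $c$-open and the $c$-closed relations are preserved by finite unions, finite intersections and quantification.

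\head{1.5.~Theorem.}(Ehrenfeucht \cite{Eh}; see \cite[Theorem 1.7.2]{KS06}) \textit{If $x$ and $y$ have the same type in a model of $\PA$ and $y\in[x]$, then $x=y$.}\medskip

For a finite set $T$ of numbers, let $T|Q$ consist of the members of $T$ whose positions lie in $Q$. Given a function $f$ on the $q$-element subsets of $X$, call $Y\subseteq X$ \textit{canonical} for $f$ if there is $Q\subseteq\{0,\ldots,q-1\}$ such that, for all $q$-element $T_0,T_1\subseteq Y$, we have $f(T_0)=f(T_1)$ iff $T_0|Q=T_1|Q$. Subsets of canonical sets are canonical.

\head{1.6.~Theorem.}(Erd\H{o}s--Rado \cite{ER}) \textit{For all $q$ and $m$, every function on the $q$-element subsets of a sufficiently large finite set has a canonical set of size $m$. This is provable in $\PA$.}\footnote{Here is the usual derivation from the finite Ramsey theorem, which takes place in $\PA$. Colouring $2q$-element sets gives a large $H$ on which the truth of $f(T_0)=f(T_1)$ depends only on the order pattern of $(T_0,T_1)$. Let $Q$ be the set of positions at which altering a single member changes the value of $f$. Let $Y$ consist of every second member of $H$, avoiding its endpoints, and let $T_0,T_1\subseteq Y$. If $T_0|Q=T_1|Q$, then both sets can be turned into their coordinatewise minimum by single alterations outside $Q$, made from left to right; so $f(T_0)=f(T_1)$. Conversely, suppose $f(T_0)=f(T_1)$ and $x\in(T_0|Q)\setminus(T_1|Q)$. If $x\in T_1$, replace it there by its predecessor in $H$, which preserves $f(T_1)$. Replacing $x$ in $T_0$ by its successor in $H$ now preserves the order pattern but changes $f(T_0)$, a contradiction.}

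\section{Skolem Closures}

Throughout this section $M$ is a recursively saturated model of $\PA$, and $\nu$ ranges over standard numbers. Lemma 2.2 shows that the lattice recognizes the segments $M(a)$. Lemmas 2.3 and 2.4 lead to the main tool, Theorem 2.5, which expresses ``$[z]$ meets $A$'' by a positive condition in the lattice. Lemmas 2.6 and 2.7 will allow us to pass from such conditions to large $M$-finite sets.

\head{2.1.~Lemma.}(Blass \cite{Bl}, Gaifman \cite{Ga}) \textit{If $M(u)=M(v)$, then $M(u)=M(w)$ for some $w\in[u]\cap[v]$.}

\head{Proof.}Choose an increasing function $f$, definable without parameters, with $f(x)>x$ for all $x$, $u\leq f(v)$ and $v\leq f(u)$. Let $g(x)$ be the least $k$ such that $x\leq f^{(k)}(0)$. Then $g(u)$ and $g(v)$ differ by at most one. So $w:=g(u)$ lies in $[u]\cap[v]$, and $u\leq f^{(w)}(0)\in[w]$.\done

Call $(u_1,u_2,u_3)$ a \textit{diamond} over $a$ if, whenever $\{i,j,k\}=\{1,2,3\}$,
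\[
[a,u_i]\cap[a,u_j]=[a]\quad\text{and}\quad u_k\in[a,u_i,u_j].
\]

\head{2.2.~Lemma.}\textit{$z\in M(a)$ iff there are diamonds $(u_1,u_2,u_3)$ and $(v_1,v_2,v_3)$ over $a$ such that $z\in[a,u_1,v_1]$.}

\head{Proof.}Given a diamond over $a$, put $I_i:=M(\langle a,u_i\rangle)$ and renumber so that $I_1\subseteq I_2\subseteq I_3$. Since $u_3\in[a,u_1,u_2]\subseteq I_2$, we have $I_2=I_3$. By Lemma 2.1, $I_3=M(w)$ for some $w\in[a]$. Hence every diamond over $a$ lies in $M(a)$, which gives one direction.

Now let $z<q\in[a]$, and perform additions modulo $q$. List the pairs of binary Skolem terms recursively as $(f_\nu,g_\nu)$. Let $E_\nu$ be the set of pairs $(u,v)$, with $u,v<q$, such that
\[
f_\nu(a,u)=g_\nu(a,v)\quad\text{and}\quad |\{x<q:f_\nu(a,x)=g_\nu(a,v)\}|<q/2^{\nu+4}.
\]
Counting for each $v$ separately gives $|E_\nu|\leq q^2/2^{\nu+4}$.

If $(u,v)$ lies in no $E_\nu$, then $[a,u]\cap[a,v]=[a]$. Indeed, a common element is, for some $\nu$, among the values that $f_\nu(a,\cdot)$ takes at least $q/2^{\nu+4}$ times below $q$. These values form an $a$-definable set of standard finite size, so each of them is in $[a]$.

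Consider the triples
\[
(u,\ v,\ u+v)\quad\text{and}\quad(z+u,\ v,\ z+u+v).
\]
Each contains three pairs, and each of these six pairs is the image of $(u,v)$ under a definable permutation of $\{0,\ldots,q-1\}^2$. Since $6\sum_\nu2^{-\nu-4}<1$, the recursive type saying that none of the six pairs lies in any $E_\nu$ is finitely satisfiable. For $(u,v)$ realizing it, both triples are diamonds over $a$, and $z\in[a,u,z+u]$.\done

The next lemma is a form of the MacDowell--Specker construction \cite{MS,Ga}.

\head{2.3.~Lemma.}\textit{For every $e$ there is $c>M(e)$ that is remote over $M(e)$.}

\head{Proof.}From parameter-free definitions of an unbounded set $X$ and a relation $\theta(i,x)$, one effectively obtains a parameter-free definition of an unbounded $Y\subseteq X$ on which each $\theta(i,\cdot)$ is eventually true or eventually false. Namely, define a binary sequence $\varepsilon$ by recursion in $M$, putting
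\[
X_i:=\{x\in X:\forall k<i\ (\theta(k,x)\leftrightarrow\varepsilon(k)=1)\},
\]
and $\varepsilon(i)=1$ iff $\{x\in X_i:\theta(i,x)\}$ is unbounded. Every $X_i$ is unbounded. Let the $i$-th member of $Y$ be the least member of $X_i$ above the earlier ones.

List the binary Skolem terms recursively as $t_\nu(z,x)$. We obtain a recursive sequence of definitions of unbounded sets $M=Y_0\supseteq Y_1\supseteq\cdots$ such that, for all $z,y$, the equation $t_\nu(z,x)=y$ is eventually true or eventually false for $x\in Y_{\nu+1}$. Fix $b>M(e)$, and consider the type consisting of $x>b$ and the formulae
\[
\forall z,y<b\ \bigl(t_\nu(z,x)=y\rightarrow t_\nu(z,\cdot)\text{ is eventually equal to }y\text{ on }Y_{\nu+1}\bigr).
\]
By collection, any finitely many of these hold for all sufficiently large members of a suitable $Y_\nu$. Let $c$ realize the type. If $z$ and $y=t_\nu(z,c)$ belong to $M(e)$, then $y$ is the eventual value of $t_\nu(z,\cdot)$ on $Y_{\nu+1}$, and so $y\in[z]$.\done

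\head{2.4.~Lemma.}\textit{Let $I=M(e)$ and $k\in I$. There are $d\in M$ and an $M$-finite set $J$ of size $k$ such that the following hold for all $z\in I$ and all $M$-finite $T\subseteq J$.}\smallskip

\noindent\textbf{(a)} \textit{For each $w\in[z,d,T]$ there is an $M$-finite $S\subseteq T$ such that}
\[
[z,|T|,d,w]=[z,|T|,d,S].
\]
\textbf{(b)} $J\cap[z,d,T]\subseteq T$.\smallskip

\noindent\textbf{(c)} $[z,d,T]\cap I=[z,|T|]$.

\head{Proof.}Choose $r>I$ remote over $I$, and then $b>M(r)$ remote over $M(r)$. Then $d:=\langle r,b\rangle$ is remote over $I$. List the ternary Skolem terms recursively as $t_\nu$, and put $J_0:=\{x:x<b\}$. Consider the $M$-finite subsets of $J_\nu$ that are canonical for all the functions
\[
V\mapsto t_\nu(z,d,V)\text{ on $q$-element sets}\qquad(z,q<r).
\]
Among those of greatest size, let $J_{\nu+1}$ have the least code. This gives a recursive sequence of definitions of the sets $J_\nu$ from $d$.

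Iterating Theorem 1.6 $r^2$ times in $M$ gives a Skolem term $R(r,m)$ such that $|J_\nu|\geq R(r,m)$ implies $|J_{\nu+1}|\geq m$. As $R(r,m)\in M(r)$ for $m\in M(r)$, it follows that $|J_\nu|>M(r)$ for all $\nu$. By recursive saturation there is a set $J$ of size $k$ contained in every $J_\nu$.\medskip

\noindent(a) Write $w=t_\nu(z,d,T)$ and $q=|T|$. Let $Q$ be the set of positions with least code witnessing that $J_{\nu+1}$ is canonical for $t_\nu(z,d,\cdot)$ on $q$-element sets. Then $Q\in[z,q,d]$. Put $S:=T|Q$. For all $q$-element $V\subseteq J_{\nu+1}$,
\[
t_\nu(z,d,V)=w\iff V|Q=S.
\]
So each of $w$ and $S$ is definable from the other together with $z,q,d$.\medskip

\noindent(b) Suppose $x=t(z,d,T)\in J\setminus T$. Let $U:=T\cup\{x\}$, and let $p$ be the position of $x$ in $U$. Choose $\nu$ so that $t_\nu(\langle z,p\rangle,d,V)$ is $1$ when the member $v$ of $V$ in position $p$ equals $t(z,d,V\setminus\{v\})$, and is $0$ otherwise. The set $J_{\nu+1}$ is canonical for this function on $|U|$-element sets. Since $|J_{\nu+1}|\geq|U|+2$, a nonempty witness $Q$ would give at least three values. Hence the function is constant, with the value $1$ that it takes at $U$. But two sets that differ only in position $p$ cannot both receive the value $1$.\medskip

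\noindent(c) Let $w\in[z,d,T]\cap I$, and take $S$ as in (a). If $S$ were nonempty, $\min S$ would lie in $J\cap[\langle z,|T|,w\rangle,d]$, contrary to (b) for the empty set. Thus $w\in[z,|T|,d]\cap I=[z,|T|]$. The other inclusion is clear.\done

\head{2.5.~Theorem.}(Coding) \textit{For every $e$ there is $c$, remote over $M(e)$, with the following property. For every $M$-finite $A\subseteq M(e)$ there are $b_0,b_1,g,s\in[A,c]$ such that, for all $z\in M(e)$,}
\[
A\cap[z]\neq\varnothing\iff\exists w\ \bigl(w\in[z,b_0]\cap[z,b_1]\ \text{ and }\ s\in[w,g]\bigr).
\]

\head{Proof.}Choose successively $l>M(e)$, $s>M(l)$ and $k>M(s)$, each remote over the segment that it exceeds. Apply Lemma 2.4 to $M(k)$ and $k$, obtaining $d$ and $J=\{x_0<\cdots<x_{k-1}\}$. Put $c:=\langle l,s,k,d,J\rangle$. For $z\in M(e)$, the intersections of $[z,c]$ with $M(k)$, $M(s)$, $M(l)$ and $M(e)$ are, in turn,
\[
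[z,l,s,k],\qquad[z,l,s],\qquad[z,l],\qquad[z].
\]
So $c$ is remote over $M(e)$.

Let $A$ be given. Its members are below $l$, and $2l(s+1)<k$. Define two $l$-element subsets of $J$ by
\begin{align*}
T_0&:=\{x_{2ls+2i}:i<l\},\\
T_1&:=\{x_{2ls+2i}:i\in A\}\cup\{x_{2ls+2i+1}:i<l,\ i\notin A\}.
\end{align*}
Put $b_0:=\langle d,T_0\rangle$, $b_1:=\langle d,T_1\rangle$ and $g:=\langle l,J\rangle$.

Suppose $i\in A\cap[z]$. Then $w:=x_{2ls+2i}$ has position $i$ in both $T_0$ and $T_1$, so $w\in[z,b_0]\cap[z,b_1]$. Dividing the position of $w$ in $J$ by $2l$ gives the quotient $s$. Hence $s\in[w,g]$.

Conversely, suppose $w$ satisfies the right-hand side. By Lemma 2.4(a) there is $S\subseteq T_0$ with $[z,l,d,w]=[z,l,d,S]$. If $S=\varnothing$, then $s\in[w,g]\subseteq[z,l,d,J]$. Lemma 2.4(c) then gives $s\in[z,l,k]$, and the remoteness of $k$ gives $s\in[z,l]\subseteq M(l)$, a contradiction.

So we may put $x:=\min S$. We have
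\[
x\in[z,l,d,w]\subseteq[z,d,T_0]\cap[z,d,T_1],
\]
and therefore $x\in T_0\cap T_1$ by Lemma 2.4(b). Consequently the position $i$ of $x$ in $T_0$ belongs to $A$. Also $i\in[z,d,T_0]\cap M(k)=[z,l]$. Since $i\in M(e)$ and $l$ is remote over $M(e)$, we get $i\in[z]$.\done

\head{2.6.~Lemma.}\textit{Let $c$ be remote over $M(u)$, and let $X\subseteq M$ be $\langle u,c\rangle$-closed.}\smallskip

\noindent\textbf{(a)} \textit{Suppose $X$ is bounded by a member of $[u]$. If $k\geq1$ is standard, $Y\subseteq M^k$ is open and $X^k\subseteq Y$, then there is an $M$-finite $D\in[u]$ with $X\subseteq D$ and $D^k\subseteq Y$. In particular, if $X$ is also open, then $X$ is $M$-finite and $X\in[u]$.}\smallskip

\noindent\textbf{(b)} \textit{Every $x\in M(u)\setminus X$ belongs to an $M$-finite $W\in[u]$ disjoint from $X$.}

\head{Proof.}Every positive formula is equivalent in $(M,\preceq)$ to $\bigvee_\nu\varphi_\nu$ for a recursive sequence of arithmetical formulae, each implying the next. This is proved by induction on formulae. For $x\preceq y$, list the Skolem terms. The steps for $\wedge,\vee,\exists$ are immediate. For $\forall$, recursive saturation makes $\forall y\bigvee_\nu\varphi_\nu$ equivalent to $\bigvee_\nu\forall y\,\varphi_\nu$.

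For (a), we can therefore write $X=\bigcap_\nu D_\nu$ and $Y=\bigcup_\nu Y_\nu$, using recursive sequences of definitions in finitely many parameters, with the $D_\nu$ decreasing and the $Y_\nu$ increasing. We may assume that the $D_\nu$ are bounded by a member of $[u]$. Then $D_\nu\in[u,c]\cap M(u)=[u]$. The recursive type $\{\bar{x}\in D_\nu^k\setminus Y_\nu:\nu\in\omega\}$ is omitted, so $D_\nu^k\subseteq Y_\nu$ for some $\nu$. The last assertion of (a) is the case $k=1$, $Y=X$.

For (b), choose $v\in[u]$ with $x\leq v$. Apply (a) to $\{y\in X:y\leq v\}$ and $Y:=M\setminus\{x\}$, and put $W:=\{y\leq v:y\notin D\}$.\done

\head{2.7.~Lemma.}\textit{Let $n\notin[0]$, and let $J$ be $M$-finite of size $n^2$. For every $a$ there is $x\in J$ that lies in no $M$-finite $Z\in[a]$ with $|Z|<2n+2$.}

\head{Proof.}Since $n$ is nonstandard, a standard number of sets of size less than $2n+2$ cannot cover $J$. So the recursive type consisting of $x\in J$ and the formulae $|t(a)|<2n+2\rightarrow x\notin t(a)$, for Skolem terms $t$, is finitely satisfiable.\done

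\section{Lattice Isomorphisms}

Fix recursively saturated $M,N\models\PA$ and an isomorphism $\Phi:\Lt(M)\rightarrow\Lt(N)$. It preserves arbitrary joins and meets, and hence compactness. For $x\in M$, let $x'$ denote an element of $N$ with $\Phi[x]=[x']$. Likewise, for $y\in N$, let $y'\in M$ satisfy $\Phi[y']=[y]$.

Most of the work lies in Proposition 3.2, which matches long initial segments of the two models relative to a parameter. Proposition 3.3 removes the parameter. Saturation is used only through the results of Section 2 and the fact that the segments $M(a)$ and $N(a')$ are proper; this will matter for Theorem 1.3.

\head{3.1.~Lemma.}\textit{Let $a\in M$.}\smallskip

\noindent\textbf{(a)} \textit{$\Phi(M(a))=N(a')$, and $c$ is remote over $M(a)$ iff $c'$ is remote over $N(a')$.}\smallskip

\noindent\textbf{(b)} \textit{There is $c_N\in N$, remote over $N(a')$, such that for every $M$-finite $A\subseteq M(a)$ the set}
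\[
\{y\in N(a'):A\cap\Phi^{-1}[y]\neq\varnothing\}
\]
\textit{is $\langle a',A',c_N\rangle$-open.}

\head{Proof.}Both $\Phi$ and $\Phi^{-1}$ preserve diamonds, so Lemma 2.2 gives $\Phi(M(a))=N(a')$. The assertion about remoteness follows, since $\Phi$ preserves meets and joins.

For (b), apply Theorem 2.5 with $e=a$, and put $c_N:=c'$. The set in question consists of those $y\in N(a')$ for which
\[
\exists w\ \bigl(w\in[y,b_0']\cap[y,b_1']\ \text{ and }\ s'\in[w,g']\bigr).
\]
This is a positive condition with parameters in $[A',c_N]$, and $N(a')$ is $a'$-open.\done

\head{3.2.~Proposition.}\textit{For every $e\in M$ there are $a$ remote over $M(e)$, an element $n>M(e)$, and an order isomorphism $j$ of $\{i\in M:i\leq n\}$ onto an initial segment of $N$, such that:}\smallskip

\noindent\textbf{(a)} \textit{$\Phi[a,i]=[a',j(i)]$ for all $i\leq n$;}\smallskip

\noindent\textbf{(b)} \textit{$j$ preserves all sums and products whose arguments and values are at most $n$.}

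\head{Proof.}Choose $n>M(e)$ remote over $M(e)$, and put $I:=M(n)$. Let $d$ and $J$ be given by Lemma 2.4 for $I$ and $k=n^2$, and put $a:=\langle n,d,J\rangle$. For $z\in M(e)$ we have $[z,a]\cap I=[z,n]$, so $a$ is remote over $M(e)$.\medskip

\noindent\textit{Step 1: Supports.} Consider the following submodels of $M(a)$:
\[
B:=I\vee[d]=\bigcup_{z\in I}[z,d],\qquad P:=I\vee[a]=\bigcup_{z\in I}[z,d,J].
\]
For $M$-finite $F,S\subseteq J$ we have:\medskip

\noindent(1) $F\in B\vee[S]$ iff $F\subseteq S$.\medskip

\noindent If $F\subseteq S$, then $F$ is definable from $S$ and a set of positions, whose code lies in $I$. Conversely, each member of $F$ is definable from $F$ and a position in $I$. So if $F\in B\vee[S]$, then each member of $F$ lies in $B\vee[S]$, and hence in $S$ by Lemma 2.4(b).

By Lemma 2.4(a) and (1), for each $w\in P$ there is a unique $M$-finite $S\subseteq J$ with $B\vee[w]=B\vee[S]$. Call it $\supp(w)$. It depends only on $[w]$, so we may put $\supp(y):=\supp(y')$ for $y\in\Phi(P)$. It follows from (1) that, in either model,
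\[
\supp(\langle y_1,y_2\rangle)=\supp(y_1)\cup\supp(y_2).
\]
The set $B$ is $a$-open. By Lemma 3.1(a), $\Phi(B)=N(n')\vee[d']$ and $\Phi(P)=N(n')\vee[a']$. These are $a'$-open subsets of $N(a')$.\medskip

\noindent\textit{Step 2: Transfer in both directions.} Take $c_N$ from Lemma 3.1(b). Take $c_M\in M$, remote over $M(a)$, from the same lemma applied to $\Phi^{-1}$ and $a'$. For $u\in M(a)$, call a relation on $M$ a $\Sigma(u)$ relation if it is $\langle a,u,c_M\rangle$-open, and a $\Pi(u)$ relation if it is $\langle a,u,c_M\rangle$-closed. For $u\in N(a')$, use the same notation in $N$, with the parameter $\langle a',u,c_N\rangle$. Lemma 2.6 applies to these relations, with tuples coded as elements, and produces sets in $[a,u]$ and $[a',u]$ respectively.\medskip

\noindent(2) If $A$ is an $M$-finite family of subsets of $J$, then the following set is $\Sigma(A')$ in $N$:
\[
\{y\in\Phi(P):F\subseteq\supp(y)\text{ for some }F\in A\}.
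\]

\noindent By (1), the condition on $y\in\Phi(P)$ says that $A$ meets $B\vee[y']$. Equivalently, $A$ meets $\Phi^{-1}[z,y]$ for some $z\in\Phi(B)$. So (2) follows from the choice of $c_N$.\medskip

\noindent(3) If $W\subseteq\Phi(P)$ is $N$-finite and all its members have nonempty support, then the following set is $\Sigma(W')$ in $M$:
\[
V(W):=\{x\in J:\supp(y)=\{x\}\text{ for some }y\in W\}.
\]

\noindent For $x\in J$ and $y\in W$, (1) shows that $\supp(y)=\{x\}$ iff $y\in\Phi(B\vee[x])$. Thus $x\in V(W)$ iff $W$ meets $\Phi[z,x]$ for some $z\in B$. So (3) follows from the choice of $c_M$.\medskip

\noindent\textit{Step 3: A copy of $\{0,\ldots,n\}$ in $N$.} Choose $x\in J$ as in Lemma 2.7 for our element $a$. The members of $\Phi(P)$ with nonempty support form a $\Sigma(0)$ set by (2), and this set contains $x'$. By Lemma 2.6(b), it has an $N$-finite subset $W\in[a']$ with $x'\in W$. Then $x\in V(W)$, and $V(W)$ is $\Sigma(0)$ by (3). Applying Lemma 2.6(b) in $M$, we find an $M$-finite $Z\in[a]$ with
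\[
x\in Z\subseteq V(W).
\]
The choice of $x$ ensures that $|Z|\geq2n+2$. List the first $2n+2$ members of $Z$ as $p_0,\ldots,p_n,q_0,\ldots,q_n$. Each $\{p_i\}$ and each $\{q_i\}$ is the support of a member of $W$. Put
\[
\Omega:=\{y\in W:\supp(y)=\{p_i\}\text{ for some }i\leq n\},
\]
and let $\pi(y)$ be this $i$. Thus $\pi$ maps $\Omega$ onto $\{0,\ldots,n\}$.\medskip

\noindent(4) For every $M$-finite $R\subseteq\{0,\ldots,n\}^2$, the following relation is $\Pi(R')$:
\[
R^*:=\{(y_1,y_2)\in\Omega^2:(\pi(y_1),\pi(y_2))\in R\}.
\]

\noindent To prove this, let $G(R)$ consist of the pairs $(y,v)\in W^2$ such that $\supp(y)=\{p_i\}$ and $\supp(v)=\{q_k\}$ for some $(i,k)\in R$. Members of $W$ have nonempty support, so a pair $(y,v)\in W^2$ lies outside $G(R)$ exactly when one of the following holds:
\begin{itemize}
\item $\supp(y)$ contains two distinct elements, or an element other than the $p_i$;
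\item $\supp(v)$ contains two distinct elements, or an element other than the $q_k$;
\item $\supp(\langle y,v\rangle)$ includes $\{p_i,q_k\}$ for some $(i,k)\notin R$.
\end{itemize}
Each of these conditions is $\Sigma(R')$ by (2). Hence $G(R)$ is $\Pi(R')$. Writing $\Delta$ for the identity relation on $\{0,\ldots,n\}$, we have
\[
(y_1,y_2)\in R^*\iff\exists v\ \bigl((y_1,v)\in G(R)\text{ and }(y_2,v)\in G(\Delta)\bigr),
\]
which proves (4). Taking $R=\Delta$ and $R=\{(i,i)\}$ shows that $\Omega$ is $\Pi(0)$ and that $\pi^{-1}(i)$ is $\Pi(i')$.\medskip

\noindent\textit{Step 4: The comparison map.} If $R\in[a]$, then $R^*$ and $\Omega^2\setminus R^*$ are disjoint $\Pi(0)$ subsets of $W^2$. By Lemma 2.6(a), some $N$-finite relation in $[a']$ includes the first and is disjoint from the second. In this way choose $\trianglelefteq$, $\sigma$ and $\zeta$ in $[a']$ such that, for $y_1,y_2\in\Omega$,
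\begin{align*}
y_1\trianglelefteq y_2&\iff\pi(y_1)\leq\pi(y_2),\\
\sigma(y_1,y_2)&\iff\pi(y_2)=\pi(y_1)+1,\\
\zeta(y_1)&\iff\pi(y_1)=0.
\end{align*}
All triples $(y_1,y_2,y_3)$ from $\Omega$ satisfy the axioms of a linear preorder for $\trianglelefteq$, as well as
\[
\zeta(y_1)\rightarrow y_1\trianglelefteq y_2\quad\text{and}\quad
\sigma(y_1,y_2)\rightarrow\bigl(y_2\trianglelefteq y_3\leftrightarrow\neg(y_3\trianglelefteq y_1)\bigr).
\]
By Lemma 2.6(a) with $k=3$, the same holds on an $N$-finite $D\in[a']$ with $\Omega\subseteq D\subseteq W$.

For $y\in D$, let $\rho(y)$ be the number, computed in $N$, of classes of $(D,\trianglelefteq)$ strictly below $y$. Then $\rho\in[a']$. Define $j$ by
\[
j(\pi(y)):=\rho(y)\qquad(y\in\Omega).
\]
This is well defined and strictly increasing. The conditions on $\zeta$ and $\sigma$ give $j(0)=0$ and $j(i+1)=j(i)+1$ for $i<n$. Also $j(n)\leq|D|\in[a']$.\medskip

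\noindent\textit{Step 5: Induction in $M$.} We claim:\medskip

\noindent(5) If $X\subseteq N(a')$ is $N$-finite, then $j^{-1}(X)$ is $M$-finite and lies in $[a,X']$.\medskip

\noindent The members of $D$ with support $\{p_i\}$ are exactly the members of $\pi^{-1}(i)$. Hence, for $i\leq n$,
\[
j(i)\in X\iff p_i\in V(\rho^{-1}(X))\iff p_i\notin V(D\setminus\rho^{-1}(X)).
\]
Both $\rho^{-1}(X)$ and $D\setminus\rho^{-1}(X)$ lie in $[a',X]$. By (3), $j^{-1}(X)$ is both $\Sigma(X')$ and $\Pi(X')$, so Lemma 2.6(a) gives (5).

We can now run the argument from the proof of Visser's theorem. Let $v<j(n)$. By (5), the initial segment $\{i\leq n:j(i)\leq v\}$ is definable in $M$. By induction in $M$ it has a last element $i$, and $i<n$. Then $j(i)\leq v<j(i+1)=j(i)+1$, so $v=j(i)$. Thus $j$ maps onto the initial segment $\{0,\ldots,j(n)\}$ of $N$.

Taking $X=\{j(i)\}$ in (5) gives $i\in\Phi^{-1}[a',j(i)]$. On the other hand, $\{j(i)\}=\rho(\pi^{-1}(i))$ is $\Pi(i')$, and every singleton is open. By Lemma 2.6(a), $j(i)\in[a',i']=\Phi[a,i]$. This proves (a).\medskip

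\noindent\textit{Step 6: Induction in $N$.} We claim:\medskip

\noindent(6) If $R\subseteq\{0,\ldots,n\}^2$ is $M$-finite, then its image $j(R)$ is $N$-finite.\medskip

\noindent The relation $j(R)$ is the image of $R^*$ under $\rho$, so it is $\Pi(R')$. By Step 5, its complement in $\{0,\ldots,j(n)\}^2$ is the image under $j$ of the complement of $R$, and so is also $\Pi(R')$. Thus $j(R)$ is open as well, and Lemma 2.6(a) gives (6).

Fix $k\leq n$. By (6), the function $f:j(i)\mapsto j(i+k)$, where $i+k\leq n$, is definable in $N$. Its domain is an initial segment, on which $f(0)=j(k)$ and $f(v+1)=f(v)+1$. Induction in $N$ gives $f(v)=v+j(k)$, so $j$ preserves sums.

Similarly, $g:j(i)\mapsto j(ik)$, where $i\leq n$ and $ik\leq n$, is definable in $N$. We have $g(0)=0$ and, since $j$ preserves sums, $g(v+1)=g(v)+j(k)$. Hence $g(v)=v\cdot j(k)$. This proves (b).\done

\head{3.3.~Proposition.}\textit{For every $m\in M$ there is an isomorphism $h_m:M(m)\rightarrow N(m')$ such that $\Phi[i]=[h_m(i)]$ for all $i\in M(m)$.}

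\head{Proof.}Choose $e>M(m)$, and take $a$, $n$, $j$ from Proposition 3.2. Let
\[
C:=\{i\in M(e):j(i)\in N(e')\},
\]
an initial segment of $M$. Since $a$ is remote over $M(e)$ and $a'$ is remote over $N(e')$, for $i\in C$ we have
\[
\Phi[i]=\Phi\bigl([a,i]\cap M(e)\bigr)=[a',j(i)]\cap N(e')=[j(i)].
\]
If $j(e)\leq e'$, put $i_0:=e$. Otherwise let $i_0<e$ satisfy $j(i_0)=e'$. In either case $i_0\in C$, and the displayed equation gives $[i_0]=[e]$ and $[j(i_0)]=[e']$. Therefore $i_0>M(m)$ and $j(i_0)>N(m')$.

For $i\leq i_0$, the same equation and Lemma 3.1(a) show that $i\in M(m)$ iff $j(i)\in N(m')$. So $j$ maps $M(m)$ onto $N(m')$, and we let $h_m$ be its restriction.\done

\head{Proof of Theorem 1.2.}The domain and range of $h_m$ are elementary submodels, so $h_m(i)$ has the same type in $N$ as $i$ has in $M$. It also generates $\Phi[i]$. By Theorem 1.5, at most one element of $N$ has these two properties. Hence the maps $h_m$ agree on their common domains. Their union is an isomorphism $h:M\rightarrow N$, and for $K\in\Lt(M)$,
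\[
\Phi(K)=\bigcup_{i\in K}\Phi[i]=\bigcup_{i\in K}[h(i)]=h(K).
\]
Any isomorphism inducing $\Phi$ sends $i$ to an element with the same two properties, so $h$ is unique.\done

\head{3.4.~Corollary.}\textit{If $M\models\PA$ is recursively saturated, then the natural map $\Aut(M)\rightarrow\Aut(\Lt(M))$ is an isomorphism of groups.}

\head{Proof.}Take $N=M$ in Theorem 1.2.\done

Abdul-Quader and Kossak \cite[Problem 4]{AK} ask for a proof, without reference to standard systems, of either implication between $\Lt(M)\cong\Lt(N)$ and $\Aut(M)\cong\Aut(N)$. Corollary 3.4 gives the implication from lattices to groups, for all recursively saturated models.

\head{Proof of Theorem 1.3.}By the Keisler--Shelah theorem \cite{Sh}, there is an ultrafilter $\mathcal{U}$ such that the ultrapowers of $\Lt_0(M)$ and $\Lt_0(N)$ by $\mathcal{U}$ are isomorphic. Let $(M_1,\preceq)$ and $(N_1,\preceq)$ be the ultrapowers of $(M,\preceq)$ and $(N,\preceq)$ by $\mathcal{U}$.

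In these structures, read $[a]$ as $\{x:x\preceq a\}$; this may be larger than the Skolem closure of $a$. Interpret $M_1(a)$, remoteness, diamonds and open relations accordingly. In place of $\Lt(M_1)$, use the lattice of nonempty subsets of $M_1$ that are closed under pairing and downward closed under $\preceq$. This is the ideal lattice of the ultrapower of $\Lt_0(M)$. Its compact elements are the sets $[a]$, its meets are intersections, and its directed joins are unions. Do the same for $N_1$. The isomorphism of the two semilattices extends to an isomorphism of their ideal lattices.

Each of the following is a first order sentence or scheme in the language of $(M,\preceq)$:
\begin{itemize}
\item the axioms of $\PA$;
\item $\preceq$ is a preorder, and every $[a]$ is an elementary submodel of the arithmetical reduct;
\item every $M(a)$ is a proper elementary initial segment of that reduct, and is downward closed under $\preceq$;
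\item the results 2.1--2.7, where Lemma 2.6 has one instance for each choice of positive formulae defining $Y$ and the complement of $X$.
\end{itemize}
By \L o\'{s}'s theorem, all of them hold in both ultrapowers. The proofs of 3.1--3.3 use only these facts and the lattice properties just listed. In particular, they never use that a member of $[a]$ is definable from $a$. Proposition 3.3 therefore gives $M_1(0)\cong N_1(0)$. These are elementary submodels of $M_1$ and $N_1$, so $M\equiv N$.\done

\section{Examples and Questions}

Theorems 1.2 and 1.3 fail for arbitrary models of $\PA$. By Gaifman \cite[Theorem 4.10]{Ga}, every completion of $\PA$ has a model whose lattice is the four-element Boolean algebra. So this lattice says nothing about the theory. Such a model is finitely generated, hence rigid by Theorem 1.5, although its lattice has a nontrivial automorphism.

A countable recursively saturated model is determined by its theory and its standard system, and Theorem 1.2 shows that the lattice recovers both. For uncountable models the lattice records more than these two invariants. For example, Kossak and Schmerl \cite{KS91} constructed rigid $\omega_1$-like recursively saturated models of $\PA$. By Corollary 3.4, their lattices are rigid too.

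Our proof uses Theorem 2.5 in both models, once for (2) and once for (3). It therefore leaves the following question open.

\head{4.1.~Question.}\textit{Suppose $M$ and $N$ are models of $\PA$ with $\Lt(M)\cong\Lt(N)$, and $M$ is recursively saturated. Must $N$ be recursively saturated?}\medskip

Enayat \cite[Theorem 2.6]{En} extended Visser's theorem to $\mathsf{ZF}$. The counting and partition arguments of Section 2 concern finite sets, so a corresponding extension of Theorem 1.2 would need substitutes for them.

\head{4.2.~Question.}\textit{Is every recursively saturated model of $\mathsf{ZF}+\mathsf{V}=\mathsf{HOD}$ determined, among such models, by its lattice of elementary submodels?}

\section{Acknowledgements}

Several ideas used here are borrowed. The comparison of two number systems by induction goes back to Dedekind and Feferman \cite{Fe}, and is used here after Visser \cite{Vi} and Enayat \cite{En}. The fact that diamonds force cofinal extensions, which is one direction of Lemma 2.2, is due to Gaifman and Paris; see \cite[Section 4]{AK}. Controlling submodels by canonical partition theorems is a method developed by Schmerl \cite{Sch86}; see also \cite[Chapter 4]{KS06}. The plan of coding a set through the meets $[z,b_0]\cap[z,b_1]$ is adapted from the coding theorem of Slaman and Woodin for the Turing degrees \cite{SW}.

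\end{document}
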